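\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Derivatives of universal Taylor series and related operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Using Ostrowski gaps and, for the category step, the Birkhoff-type theorem of Bonilla and Grosse-Erdmann for upper Furstenberg families, we characterize the band operators that preserve the class of universal Taylor series on a simply connected domain. It follows that the derivative of a universal Taylor series need not be universal, which answers a long-standing question. More generally, no differential operator of positive order with polynomial coefficients preserves universality, and we determine all Hadamard multipliers that do so on the unit disc. We also construct a universal Taylor series on the disc such that the partial sums of each of its derivatives and antiderivatives tend to infinity almost everywhere on the unit circle.
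\end{abstract}

\section{Introduction}

The theory of universal Taylor series owes much to Baire category. Luh \cite{Luh70} and Chui and Parnes \cite{ChPa71} found power series whose partial sums approximate every admissible function outside the closed disc of convergence. Nestoridis \cite{Nes96} showed that the approximation may take place on the boundary as well, and that this behaviour is generic; see \cite{MeNe01} for general simply connected domains. Genericity says little, however, about the operations under which the class of these series is stable. It is known, for instance, to be stable under Ces\`aro summation \cite{ChMo15} but not under conformal mappings \cite{Gar14}.

The most basic question of this kind is whether the derivative of a universal Taylor series is again universal. For the class of Luh, Chui and Parnes, Cauchy's estimates give a positive answer, but they are of no use on the boundary. Derivatives of universal Taylor series were studied by Costakis \cite{Cos00} and by Armitage and Costakis \cite{ArCo06}. The question is discussed by Charpentier and Mouze \cite{ChMo23}, who settled its analogue for Abel universal functions in the negative. To the best of our knowledge it has remained open, even for the disc.

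We show that the answer is negative on every simply connected domain other than the plane. In fact we characterize, among all operators whose matrix with respect to the monomials is a band matrix, those that preserve universality (Theorem \ref{t-main}). Differential operators of positive order with polynomial coefficients never do, and neither does integration (Theorem \ref{t-diff}). For Hadamard multipliers, which were considered as universality preserving operators by M\"uller and Pohlen \cite{MuPo10}, we obtain an explicit necessary and sufficient condition on the disc (Theorem \ref{t-mult}).

The category step in our proof uses the work of Bonilla and Grosse-Erdmann \cite{BoGr18} on upper frequent hypercyclicity. They proved a Birkhoff theorem for upper Furstenberg families on arbitrary complete metric spaces, and in the second version of their $\cA$-Hypercyclicity Criterion they applied it to the closure of a suitable set of finite sums. Our argument has two parts. First, because of Ostrowski gaps, the visiting times of a universal Taylor series always belong to a small upper Furstenberg family, so that universality can be destroyed by constraining only the partial sums of order $2^j$. Secondly, these constraints are so sparse that the Birkhoff theorem still applies on the closure of a non-linear set of polynomials that obey them.

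Section \ref{s-fur} recalls upper Furstenberg families and relates them to Ostrowski gaps. Section \ref{s-blocks} contains two lemmas on polynomials, and the characterization is proved in Section \ref{s-band}. It is applied to differential operators in Section \ref{s-diff} and to multipliers in Section \ref{s-mult}. In Section \ref{s-ex} we give two examples. One of them, obtained by a random construction, is a single universal Taylor series for which all derivatives and antiderivatives fail to be universal in a very strong sense.

We close the introduction with the central notion of the paper. Throughout, $\Omega\neq\C$ is a simply connected domain, and $H(\Omega)$ is the space of holomorphic functions on $\Omega$ with the compact-open topology. For a compact set $K$, $A(K)$ is the space of continuous functions on $K$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_K$.

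\begin{definition}
Let $\zeta\in\Omega$, and let $\cK$ be the family of non-empty compact sets $K\subset\C\setminus\Omega$ with connected complement. A function $f\in H(\Omega)$ is a \textit{universal Taylor series} if, for every $K\in\cK$, the partial sums
\[
S_nf(z)=\sum_{k=0}^n\frac{f^{(k)}(\zeta)}{k!}(z-\zeta)^k,\quad n\geq 0,
\]
form a dense set in $A(K)$. The set of these functions is denoted by $U(\Omega)$.
\end{definition}

After an affine change of variable we may, and will, assume that $\zeta=0$ and $\operatorname{dist}(0,\partial\Omega)=1$. We write $\D$ for the unit disc and $\T$ for the unit circle.

\section{Furstenberg families and $\cA$-universal Taylor series}\label{s-fur}

Let $\cL$ be the family of compact sets $L\subset\Omega$ that have connected complement and contain $\frac12\overline{\D}$. Each compact subset of $\Omega$ lies in the interior of some $L\in\cL$, and $K\cup L$ has connected complement for $K\in\cK$, $L\in\cL$. By Mergelyan's theorem the polynomials are dense in $A(K)$. We use Runge's theorem in the following form: a function that is holomorphic near a compact set with connected complement is a limit of polynomials, uniformly on some neighbourhood of that set.

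\begin{lemma}\label{l-sets}
\emph{(a)} There is a countable subfamily of $\cK$ such that every $K_0\in\cK$ is contained in one of its members.

\emph{(b)} Let $K_0\in\cK$, let $\sigma$ be a finite Borel measure carried by $\C\setminus\Omega$, and let $\eps>0$. Then some $K\in\cK$ contains all points of $\C\setminus\Omega$ that are sufficiently close to $K_0$ and satisfies $\sigma(\C\setminus K)<\eps$.
\end{lemma}

\begin{proof}
If a polygonal path $\Gamma$ joins a point of $\Omega$ to a point of modulus greater than $R$, and if $\delta>0$, then the compact set
\[
\{z\notin\Omega : |z|\leq R,\ \operatorname{dist}(z,\Gamma)\geq\delta\}
\]
has connected complement. Given $K_0$, we can take $R$ large, $\Gamma$ disjoint from $K_0$ and $\delta$ small. Rational data suffice, which gives (a). By Fubini's theorem almost every translate of $\Gamma$ is $\sigma$-null, which gives (b).
\end{proof}

The following notions are taken from \cite{BoGr18}.

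\begin{definition}
A non-empty family $\cA$ of non-empty subsets of $\mathbb{N}_0$ that is stable under passing to supersets is an \textit{upper Furstenberg family} if
\[
\cA=\bigcup_{\delta\in\mathsf D}\cA_\delta,\qquad \cA_\delta=\bigcap_{\mu\in\mathsf M}\cA_{\delta,\mu},
\]
where $\mathsf M$ is countable and the following hold:
\begin{itemize}
\item[(i)] each $A\in\cA_{\delta,\mu}$ has a finite subset all of whose supersets belong to $\cA_{\delta,\mu}$;
\item[(ii)] for each $A\in\cA$, the sets $(A-n)\cap\mathbb{N}_0$, $n\geq0$, lie in a common $\cA_\delta$.
\end{itemize}
It is \textit{uniformly finitely invariant} (\textit{u.f.i.}) if, for each $A\in\cA$, the sets $A\setminus[0,n]$, $n\geq 0$, also lie in a common $\cA_\delta$.

Given maps $T_n:X\to Y$, a point $x\in X$ is \textit{$\cA$-universal} if $\{n:T_nx\in V\}\in\cA$ for every non-empty open set $V\subset Y$. We denote by $U_\cA(\Omega)$ the set of functions that are $\cA$-universal for $S_n:H(\Omega)\to A(K)$ for every $K\in\cK$.
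\end{definition}

Clearly $U_\cA(\Omega)\subset U(\Omega)$. We need the following part of the Birkhoff theorem in \cite[Section 3]{BoGr18}.

\begin{theorem}[Bonilla and Grosse-Erdmann]\label{t-bir}
Let $X$ be a complete metric space, $Y$ a separable metric space, $T_n:X\to Y$ continuous maps and $\cA$ an upper Furstenberg family. Suppose that for each non-empty open set $V\subset Y$ there is some $\delta\in\mathsf D$ such that the points $x$ with $\{n:T_nx\in V\}\in\cA_\delta$ are dense in $X$. Then the $\cA$-universal points form a residual subset of $X$.
\end{theorem}

\begin{example}
For an integer $R\geq1$, let $\cA_R$ consist of the sets that contain an interval of integers $[n,Rn]$ with $n\geq R$. Each $\cA_R$ satisfies (i), and $\cA_{\rm gap}=\bigcap_R\cA_R$ is stable under translations and under the removal of finite sets. Hence $\cA_{\rm gap}$ is a u.f.i.~upper Furstenberg family, with $\mathsf D$ a singleton. Each of its members contains a power of $2$.
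\end{example}

This family is relevant because universal Taylor series have Ostrowski gaps. That result is due to Gehlen, Luh and M\"uller \cite{GLM00} and, for general $\Omega$, to M\"uller, Vlachou and Yavrian \cite{MVY06}. We include a proof of the version that we use.

\begin{proposition}\label{p-gaps}
Let $f\in U(\Omega)$ have Taylor coefficients $a_k$, let $K\in\cK$, and let $h$ be a polynomial. Then there are integers $m_j<n_j$ with $m_j\to\infty$, $n_j/m_j\to\infty$ and
\[
\max_{m_j<k\leq n_j}|a_k|^{1/k}\to0
\]
such that, uniformly for $m_j\leq n\leq n_j$, we have $S_nf\to h$ in $A(K)$ and $S_nf\to f$ in $H(\Omega)$ as $j\to\infty$.
\end{proposition}

\begin{proof}
Fix a large $r_0$. For any $r_1>r_0$ there is a set $K'\in\cK$ that contains $K$ and meets each circle $|z|=r$, $r_0\leq r\leq r_1$. Indeed, take $K'=r_1\overline{\D}\setminus\Omega$ if $\Omega$ is unbounded, and $K'=K\cup[r_0,r_1]$ otherwise.

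To a polynomial $P=c\prod(z-z_i)$ of degree at most $n$ we associate $P^*=|c|\prod(z-|z_i|)$. Then $|P^*|\leq\|P\|_{K'}$ on $[r_0,r_1]$. By Bernstein's estimate for the growth of a polynomial outside an interval,
\[
\max_{|z|\leq j}|P(z)|\leq|P^*(-j)|\leq\big(x+\sqrt{x^2-1}\big)^n\|P\|_{K'},\qquad x=\frac{r_1+r_0+2j}{r_1-r_0}.
\]
Given $j\geq2$, choose $r_1$ so large that $x+\sqrt{x^2-1}\leq2^{1/j}$. Then choose $n_j\geq j^2$ with $\|S_{n_j}f-h\|_{K'}<1/j$ and $1+\|h\|_{K'}\leq2^{n_j/j}$. We obtain
\begin{equation}\label{eq-growth}
\max_{|z|\leq j}|S_{n_j}f(z)|\leq4^{n_j/j}.
\end{equation}
With $m_j=\lfloor n_j/j\rfloor$, Cauchy's estimates give $|a_k|\leq(4/j)^k$ for $m_j<k\leq n_j$. Hence $S_nf-S_{n_j}f\to0$ on compact subsets of $\C$, uniformly for $m_j\leq n\leq n_j$.

Finally, $f-S_{n_j}f$ is $O(2^{-n_j})$ on $\frac14\overline{\D}$, and by \eqref{eq-growth} it is at most $e^{o(n_j)}$ on any compact subset of $\Omega$. By the two-constants theorem it tends to $0$ in $H(\Omega)$.
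\end{proof}

The next consequence is known as well; compare \cite{MoMu17} and \cite{Mou21}.

\begin{corollary}\label{c-gap}
We have $U(\Omega)=U_{\cA_{\rm gap}}(\Omega)$. In particular, if $f\in U(\Omega)$ and $K\in\cK$, then $\{S_{2^j}f:j\geq0\}$ is dense in $A(K)$.
\end{corollary}

\section{Polynomial blocks of bounded ratio}\label{s-blocks}

For integers $v,C\geq1$ we set
\[
\cP(v,C)=\operatorname{span}\{z^k:v\leq k\leq Cv\}.
\]
The number of powers of $2$ in $[v,Cv]$ is bounded independently of $v$, so we want to do all our approximation within such blocks. The first lemma uses a standard amplification device.

\begin{lemma}\label{l-chi}
Let $K\in\cK$ and $L\in\cL$. Then there are an integer $C_0$, compact neighbourhoods $K^*$ of $K$ and $L^*$ of $L$, and polynomials $\chi_v\in\cP(v,C_0)$, $v\geq1$, such that
\[
\|1-\chi_v\|_{K^*}\leq2^{-v}\quad\text{and}\quad\|\chi_v\|_{L^*}\leq2^{-v}.
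\]
\end{lemma}

\begin{proof}
By Runge's theorem there is a polynomial $\chi$ with $\chi(0)=0$ such that $|1-\chi|\leq\frac1{16}$ on some $K^*$ and $|\chi|\leq\frac1{16}$ on some $L^*$. Set $C_0=2\deg\chi$ and
\[
\chi_v=\sum_{i=v}^{2v-1}\binom{2v-1}{i}\chi^i(1-\chi)^{2v-1-i}.
\]
On $L^*$ we have $|\chi_v|\leq4^{v-1}16^{-v}(17/16)^{v-1}\leq2^{-v}$. Since $1-\chi_v$ arises from $\chi_v$ by exchanging $\chi$ and $1-\chi$, the other estimate follows too.
\end{proof}

Note that $\chi_vp\in\cP(v,C_0+1)$ whenever $p$ is a polynomial of degree at most $v$. The second lemma says that continuity can be tested on blocks.

\begin{lemma}\label{l-semi}
Let $N$ be a seminorm on the space of polynomials, and let $K\in\cK$, $L\in\cL$. Suppose that for every $C$ there is a constant $M_C$ such that
\begin{equation}\label{eq-block}
N(Q)\leq M_C\|Q\|_{K\cup L}\quad\text{for all $v\geq1$ and $Q\in\cP(v,C)$}.
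\end{equation}
Then there are $L'\in\cL$ and $M>0$ such that $N(p)\leq M\|p\|_{K\cup L'}$ for all polynomials $p$.
\end{lemma}

\begin{proof}
Let $L'\in\cL$ contain $L$ in its interior, and apply Lemma \ref{l-chi} to $K$ and $L'$. Then $Y=K^*\cup L'$ is a neighbourhood of $K\cup L$.

By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ran95} there is a polynomial $q_0$ such that $|q_0|<1$ on $K\cup L$ and $|q_0|>1$ outside the interior of $Y$. For large $l$, the polynomial $q=zq_0^l$ has the same two properties, and $q(0)=0$. Multiplying $q$ by a constant close to $1$, we may assume that the lemniscate $\{|q|=1\}$, which lies in $Y$, is smooth. Let $d=\deg q$.

For a polynomial $p$ and $|q(z)|<1$, Cauchy's formula and a geometric series give
\[
p(z)=\sum_{v\geq0}r_v(z)q(z)^v,\qquad r_v(z)=\frac1{2\pi i}\int_{|q(t)|=1}\frac{p(t)}{q(t)^{v+1}}\,\frac{q(t)-q(z)}{t-z}\,dt.
\]
Each $r_v$ is a polynomial of degree less than $d$ whose coefficients are $O(\|p\|_Y)$, uniformly in $v$ and $p$. Moving the contour to infinity shows that $r_v=0$ for large $v$. Now $r_vq^v\in\cP(v,2d)$ for $v\geq1$, and $\|q\|_{K\cup L}<1$. Hence \eqref{eq-block} yields a constant $M'$ with
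\[
N(p)\leq M'\|p\|_Y\quad\text{for all polynomials $p$}.
\]
Consequently, for $v\geq\max(1,\deg p)$,
\[
N(p)\leq N(\chi_vp)+N((1-\chi_v)p)\leq M_{C_0+1}\|\chi_vp\|_{K\cup L}+M'\|(1-\chi_v)p\|_Y.
\]
As $v\to\infty$, the right-hand side tends to $M_{C_0+1}\|p\|_K+M'\|p\|_{L'}$.
\end{proof}

\section{A preservation criterion for band operators}\label{s-band}

\begin{definition}
A continuous linear operator $T$ on $H(\Omega)$ is a \textit{band operator} if there is an integer $c\geq0$ such that, for all $k\geq 0$,
\[
Tz^k\in\operatorname{span}\{z^l:l\geq0,\ |l-k|\leq c\}.
\]
\end{definition}

We come to the main result.

\begin{theorem}\label{t-main}
Let $T$ be a band operator on $H(\Omega)$ and $\cA$ a u.f.i.~upper Furstenberg family. Then the following are equivalent:
\begin{itemize}
\item[\rm (a)] $T$ maps $U(\Omega)$ into itself;
\item[\rm (b)] $T$ maps $U_\cA(\Omega)$ into $U(\Omega)$;
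\item[\rm (c)] every $K_0\in\cK$ satisfies the following two conditions:
\begin{itemize}
\item[\rm (i)] there are $K\in\cK$, $L\in\cL$ and $M>0$ such that, for all polynomials $p$,
\[
\|Tp\|_{K_0}\leq M\|p\|_{K\cup L};
\]
\item[\rm (ii)] for any $h\in A(K_0)$, $L\in\cL$ and $\eps>0$ there is a polynomial $p$ with $\|p\|_L<\eps$ and $\|Tp-h\|_{K_0}<\eps$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b) holds because $U_\cA(\Omega)\subset U(\Omega)$.

(b) $\Longrightarrow$ (c). Suppose that (c) fails for some $K_0$. Then there is a non-zero continuous seminorm $N$ on $A(K_0)$ with one of the following properties:
\begin{itemize}
\item[($\alpha$)] the seminorm $p\mapsto N(Tp)$ is not dominated by a multiple of any norm $\|\cdot\|_{K\cup L}$, $K\in\cK$, $L\in\cL$;
\item[($\beta$)] this seminorm is dominated by a multiple of $\|\cdot\|_{L_0}$ for some $L_0\in\cL$.
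\end{itemize}
Indeed, if (i) fails we take $N=\|\cdot\|_{K_0}$. If (ii) fails for $h$ and $L_0$, then the Hahn--Banach theorem gives continuous linear functionals $\kappa$ on $A(L_0)$ and $\lambda$ on $A(K_0)$ with $\lambda(h)\neq0$ and $\kappa(p)+\lambda(Tp)=0$ for all polynomials $p$. We then take $N=|\lambda|$.

Fix $h_0\in A(K_0)$ with $N(h_0)>2$, and write
\[
N_j(f)=N(S_{2^j}Tf-h_0),\qquad N_\infty(p)=N(Tp-h_0)
\]
for $f\in H(\Omega)$ and polynomials $p$. Let
\[
X_0=\{p\text{ polynomial}:N_j(p)\geq1\text{ for all }j\geq0,\ N_\infty(p)>2\}.
\]
This set contains $0$. Its closure $X$ in $H(\Omega)$ is a complete metric space. Every $f\in X$ satisfies $N_j(f)\geq1$ for all $j$, so that $Tf\notin U(\Omega)$ by Corollary \ref{c-gap}. It therefore suffices to show that $X$ meets $U_\cA(\Omega)$.

\medskip
\noindent\textit{Claim.} Let $p\in X_0$, $K\in\cK$, $L\in\cL$ and $\eps>0$, and let $h$ be a polynomial. Then there is some $g\in X_0$ with
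\begin{equation}\label{eq-claim}
\|g-p\|_L<\eps\quad\text{and}\quad\|g-h\|_K<\eps.
\end{equation}

In case ($\beta$) we may assume that $L\supset L_0$. Let $P_v=\chi_v(h-p)$, with $\chi_v$ as in Lemma \ref{l-chi}. Then $P_v\to0$ on $L$ and $P_v\to h-p$ on $K$, uniformly. Fix $C$ such that $P_v\in\cP(v,C)$ for all large $v$. In case ($\alpha$), Lemma \ref{l-semi} allows us to enlarge $C$ so that \eqref{eq-block} fails for the seminorm $N(T\,\cdot)$, whatever the constant $M_C$. As each block is finite-dimensional, there are then polynomials $Q\in\cP(u,C)$ with $N(TQ)=2$ for which $u$ is arbitrarily large and $\|Q\|_{K\cup L}$ is arbitrarily small.

For $v\geq2c$, the operator $T$ maps $\cP(v,C)$ to polynomials with exponents in $I_v=[v/2,2Cv]$. Fix an integer $J\geq\log_2(8C)$, so that $I_v$ contains at most $J$ powers of $2$. It is essential that $J$ does not depend on $v$. For
\[
t\in\{4,4^2,\ldots,4^{2J+3}\}
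\]
we define
\[
g_t=\begin{cases}p+tQ+P_v\quad\text{with $Q\in\cP(u,C)$ as above},&\text{in case ($\alpha$)},\\
p+tQ+(1-t)P_v\quad\text{with $Q=P_u$},&\text{in case ($\beta$)}.\end{cases}
\]
We choose $u$, $Q$ and then $v$ so that $\deg Tp<u/2$, that $I_u$ lies strictly to the left of $I_v$, and that every $g_t$ satisfies \eqref{eq-claim}. Put $y=Tp-h_0$ and $a=N(y)>2$. In case ($\beta$) we can also arrange that, for all $t$,
\begin{equation}\label{eq-beta}
tN(TQ)+(t-1)N(TP_v)<\tfrac a2-1.
\end{equation}

Let us count the values of $t$ for which $g_t\notin X_0$. If $2^j$ lies to the left of $I_u$, then $N_j(g_t)=N_j(p)\geq1$. If $2^j$ lies in $I_u$, or between $I_u$ and $I_v$, then
\[
N_j(g_t)=N(y+tb),\qquad b=S_{2^j}TQ,
\]
and at most $J+1$ different polynomials $b$ occur. The inequality $N(y+tb)<1$ forces $\frac a2<tN(b)<\frac{3a}2$, which holds for at most one of our values of $t$. So far we have excluded at most $J+1$ values.

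If $2^j$ lies to the right of $I_v$, then $N_j(g_t)=N_\infty(g_t)$. It thus remains to consider $N_\infty(g_t)$ and the at most $J$ numbers $N_j(g_t)$ with $2^j\in I_v$.

In case ($\alpha$), each of these has the form $N(y'+tTQ)$ with $y'$ independent of $t$. Since $N(TQ)=2$ and distinct values of $t$ differ by at least $12$, it is $\leq2$ for at most one $t$.

In case ($\beta$), \eqref{eq-beta} gives $N_\infty(g_t)>\frac a2+1>2$ for all $t$. For $2^j\in I_v$ we have
\[
N_j(g_t)=N(y+tTQ-(t-1)b'),\qquad b'=S_{2^j}TP_v.
\]
If this is less than $1$, then \eqref{eq-beta} implies that $\frac a2<(t-1)N(b')<\frac{3a}2$. Since $4t-1>3(t-1)$, this again happens for at most one $t$.

In either case at most $2J+2$ values of $t$ are excluded. Hence some $g_t$ belongs to $X_0$, and the claim is proved.

\medskip
We now apply Theorem \ref{t-bir} to the maps $S_n:X\to A(K)$, where $K\in\cK$. Since $\mathbb{N}_0\in\cA$ and $\cA$ is u.f.i., some $\cA_\delta$ contains all cofinite sets. Let $V\subset A(K)$ be non-empty and open. By the claim, the polynomials $g\in X_0$ that belong to $V$ are dense in $X$, and for them the set $\{n:S_ng\in V\}$ is cofinite. Thus the $\cA$-universal points for these maps are residual in $X$. Now $\cA$-universality on $K$ passes to smaller members of $\cK$, because the restriction maps have dense range. By Lemma \ref{l-sets}(a), $U_\cA(\Omega)\cap X$ is therefore residual in $X$. This contradicts (b).

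(c) $\Longrightarrow$ (a). Let $f\in U(\Omega)$, $K_0\in\cK$, $h\in A(K_0)$ and $\eps>0$, and let $K,L,M$ be given by (i). We approximate $f$ on $L$ by a polynomial and correct the latter by means of (ii). This gives a polynomial $p$ with
\[
\|p-f\|_L<\eps\quad\text{and}\quad\|Tp-h\|_{K_0}<\eps.
\]
Apply Proposition \ref{p-gaps} to $f$, $K$ and $p$, and let $n=2m_j$. For large $j$ we have $\|S_nf-p\|_{K\cup L}<\eps$, and hence
\[
\|TS_nf-h\|_{K_0}<(M+1)\eps.
\]
The identity $S_nT=S_nTS_{n+c}$ holds on polynomials, hence on $H(\Omega)$. Thus $S_nTf-TS_nf$ involves only the Taylor coefficients $a_k$ of $f$ with $|k-n|\leq c$, and for these $|a_k|^{1/k}\to0$ as $j\to\infty$. By continuity of $T$, the coefficients of $Tz^k$ grow at most exponentially in $k$. So $\|S_nTf-TS_nf\|_{K_0}\to0$, and we conclude that $Tf\in U(\Omega)$.
\end{proof}

\section{Differential operators}\label{s-diff}

Let $Df=f'$ and $Vf(z)=\int_0^zf(t)\,dt$. Both are band operators on $H(\Omega)$, and so is any differential operator with polynomial coefficients.

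\begin{theorem}\label{t-diff}
\emph{(a)} Let $T=\sum_{i=0}^mb_iD^i$ with polynomials $b_i$, where $b_m\neq0$. Then $T$ maps $U(\Omega)$ into itself if and only if $m=0$ and all zeros of $b_0$ lie in $\Omega$.

\emph{(b)} The operator $V$ does not map $U(\Omega)$ into itself.
\end{theorem}

\begin{proof}
(a) Let $m\geq1$. Since $\partial\Omega$ is infinite, there is some $w\in\partial\Omega$ with $b_m(w)\neq0$. Suppose that condition (i) of Theorem \ref{t-main} holds for $K_0=\{w\}$. We may assume that $w\in K$.

Any $a\in\Omega$ can be joined to infinity outside $K$. Hence there is a holomorphic function $F_a$ that equals a branch of $\sqrt{z-a}$ near $K$ and vanishes near $L$. By Runge's theorem,
\[
\Big|\sum_{i=0}^mb_i(w)F_a^{(i)}(w)\Big|\leq M\|F_a\|_K.
\]
As $a\to w$, the right-hand side stays bounded, while the left-hand side is asymptotic to a positive multiple of $|w-a|^{1/2-m}$. This is a contradiction.

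If $m=0$, then (i) holds with $K=K_0$. If $b_0(w)=0$ for some $w\notin\Omega$, then (ii) fails for $K_0=\{w\}$. Otherwise (ii) follows from Mergelyan's theorem, applied to the function that equals $h/b_0$ on $K_0$ and $0$ on $L$.

(b) Let $w\notin\Omega$, let $K\in\cK$ contain $w$, and let $L\in\cL$. The polynomials of Lemma \ref{l-chi} satisfy $\|\chi_v'\|_{K\cup L}\to0$ by Cauchy's estimates, while $V\chi_v'(w)=\chi_v(w)\to1$. So (i) fails for $K_0=\{w\}$.
\end{proof}

Let us single out the case $T=D$. By Theorem \ref{t-main}, no frequency of approximation that is measured by a u.f.i.~upper Furstenberg family can force the derivative to be universal.

\begin{corollary}\label{c-der}
For every u.f.i.~upper Furstenberg family $\cA$ there is some $f\in U_\cA(\Omega)$ with $f'\notin U(\Omega)$. In particular, the derivative of a universal Taylor series need not be a universal Taylor series.
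\end{corollary}

\section{Hadamard multipliers}\label{s-mult}

In this section $\Omega=\D$. A sequence $\gamma=(\gamma_k)_{k\geq0}$ with $\limsup|\gamma_k|^{1/k}\leq1$ defines the band operator
\[
T_\gamma:\sum_{k=0}^\infty a_kz^k\mapsto\sum_{k=0}^\infty\gamma_ka_kz^k.
\]
For these operators the conditions of Theorem \ref{t-main} can be made explicit.

\begin{theorem}\label{t-mult}
The operator $T_\gamma$ maps $U(\D)$ into itself if and only if there are a point $\omega\in\T$ and a holomorphic function $H\not\equiv0$ on $\C\setminus\{\omega\}$ such that
\begin{itemize}
\item[\rm (i)] for $|u|>1$,
\[
H(u)=\sum_{k=0}^\infty\eta_ku^{-k-1},\quad\text{where }|\gamma_k-\eta_k|^{1/k}\to0;
\]
\item[\rm (ii)] there is a complex measure $\mu$ on $\T$ such that, for $|u|<1$,
\[
H(u)=\int_\T\frac{d\mu(t)}{t-u}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We first show that (i) is necessary. Suppose that $T_\gamma$ preserves $U(\D)$, and let $G(u)=\sum_k\gamma_ku^{-k-1}$ for $|u|>1$. Given $K_0\in\cK$, Theorem \ref{t-main} provides $K\in\cK$ and $r<1$ such that $\|T_\gamma p\|_{K_0}\leq M\|p\|_{K\cup r\overline{\D}}$ for all polynomials $p$. The set $W=\C\setminus(K\cup r\overline{\D})$ is a domain that contains the annulus $r<|u|<1$. By the Hahn--Banach theorem, for each $w\in K_0$ there is a measure $\mu_w$ on $K\cup r\overline{\D}$ with moments $\int t^kd\mu_w=\gamma_kw^k$, $k\geq0$. The function
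\[
G_w(u)=\int\frac{d\mu_w(t)}{u-t/w}
\]
is then holomorphic on $w^{-1}W$ and agrees with $G$ near infinity.

Take for $K_0$ a closed proper subarc of $\T$. Follow a path in $W$ from a point of large modulus until it first meets $\T$, at $z_0$ say, and let $B\subset W$ be a small open disc centred at $z_0$. For $w\in K_0$, continuation along the rotated path shows that $G_w=G$ on $w^{-1}B\setminus\overline{\D}$. If $w,w'\in K_0$ are close, then $G_w$ and $G_{w'}$ therefore agree on $w^{-1}B\cap w'^{-1}B$, and hence on the annulus. So there is a single holomorphic function $g$ on the annulus into which $G$ continues across every point of the arc $\{z_0/w:w\in K_0\}$. This arc has the same length as $K_0$.

Any two arcs of length greater than $\pi$ meet, so all such arcs $K_0$ lead to the same function $g$ near $\T$. The points of $\T$ across which $G$ does not continue into $g$ are thus contained in arbitrarily short arcs, and there is at most one of them. In other words, $G$ extends holomorphically to $\{|u|>r\}\setminus\{\omega\}$ for some $r<1$ and $\omega\in\T$. Let $H$ be its principal part at $\omega$, and let $\eta_k$ be the coefficients of $H$ at infinity. Then
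\[
\rho:=\limsup_{k\to\infty}|\gamma_k-\eta_k|^{1/k}<1.
\]

Suppose that $\rho>0$. We now take $K_0=[1,1/\rho]$, with corresponding new $K$, $r$ and $W$, and choose $w\in K_0$ with $r<w\rho<1$. The function $G_w-H$ is holomorphic on the domain $w^{-1}W\setminus\{\omega\}$, which contains the annulus $r/w<|u|<1/w$. Follow a path in this domain from a point of large modulus until it first reaches a fixed modulus between $\rho$ and $1/w$. Continuation along this path shows that
\[
G_w(u)-H(u)=\sum_{k=0}^\infty(\gamma_k-\eta_k)u^{-k-1}\quad\text{for }\rho<|u|<1/w.
\]
So the series extends holomorphically to $|u|>r/w$, which is impossible since $r/w<\rho$. Thus $\rho=0$. Moreover $H\not\equiv0$, since otherwise every $T_\gamma f$ would be entire. This proves (i).

It remains to show that, under (i), the operator $T_\gamma$ preserves $U(\D)$ if and only if (ii) holds. The operator $T_{\gamma-\eta}$ takes its values in the entire functions, and $U(\D)$ is invariant under adding entire functions and under rotations. We may therefore assume that $\gamma=\eta$ and $\omega=1$. For $F$ holomorphic near $1$, put
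\[
\Lambda(F)=\operatorname{Res}_{u=1}F(u)H(u).
\]
By the residue theorem, $\Lambda(u^k)=\gamma_k$ for $k\geq0$, while $-\Lambda(u^{-k})$ is the Taylor coefficient of order $k-1$ of $H$ at $0$ for $k\geq1$. Hence $T_\gamma p(z)=\Lambda(p(z\,\cdot))$ for polynomials $p$. Also, by the Hahn--Banach theorem, (ii) is equivalent to the existence of some $M>0$ with
\begin{equation}\label{eq-ext}
|\Lambda(F)|\leq M\|F\|_\T\quad\text{for all }F\in\operatorname{span}\{u^{-k}:k\geq1\}.
\end{equation}

If $T_\gamma$ preserves $U(\D)$, then Theorem \ref{t-main} with $K_0=\{1\}$ gives $|\Lambda(p)|\leq M\|p\|_{K\cup L}$, where we may assume that $1\in K$. By Runge's theorem this applies to the function that equals $F$ near $K$ and $0$ near $L$. Since $\|F\|_K\leq\|F\|_\T$, we obtain \eqref{eq-ext}.

Conversely, assume \eqref{eq-ext}. By Laurent expansion it extends to every $F$ that is holomorphic in $|u|>r$ for some $r<1$ and vanishes at infinity. We first localize this estimate. For $0<\delta<1$ and $r\leq1$ let
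\[
\Delta_r=\{u:|u-1|\leq\delta,\ |u|\geq r\}.
\]
Let $\varphi$ be a smooth function with support in $|u-1|<\delta$ that equals $1$ for $|u-1|\leq\delta/2$. For a polynomial $p$ and $r<1$ set
\[
k_r(u)=\frac1\pi\int_{|t|>r}\frac{p(t)\,\bar\partial\varphi(t)}{u-t}\,dA(t),\qquad F=\varphi p-k_r,
\]
where $dA$ is area measure. Then $\sup_\C|k_r|=O(\|p\|_{\Delta_r})$, with a constant that depends only on $\varphi$, and $k_r$ is holomorphic in $|u-1|<\delta/2$. The function $F$ is holomorphic in $|u|>r$ and vanishes at infinity. We have $\Lambda(p)=\Lambda(F)+\Lambda(k_r)$. Estimating the first term by \eqref{eq-ext} and the second by integration over $|u-1|=\delta/4$, and letting $r\to1$, we find that
\[
|\Lambda(p)|\leq M_\delta\|p\|_{\Delta_1}.
\]

Now let $K_0\in\cK$. By Lemma \ref{l-sets}(b) there are $K\in\cK$ and $\delta>0$ such that $K_0\cdot\Delta_1\subset K$. Then $\|T_\gamma p\|_{K_0}\leq M_\delta\|p\|_K$, so $T_\gamma$ extends from the polynomials to a bounded operator $\widetilde T:A(K)\to A(K_0)$. By Runge's theorem, $\widetilde TF(z)=\Lambda(F(z\,\cdot))$ whenever $F$ is holomorphic near $K$.

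There is a branch of the logarithm near $K$, and for the corresponding powers we get
\[
\widetilde Tz^\alpha=\psi(\alpha)z^\alpha,\qquad\psi(\alpha)=\Lambda(u^\alpha),\quad\alpha\in\C,
\]
where $u^\alpha$ is the principal branch. The function $\psi$ is entire, and it does not vanish identically because $\psi(k)=\eta_k$. Choose $\alpha$ such that $\psi(\alpha+k)\neq0$ for all $k\geq0$. Then the range of $\widetilde T$ contains $z^\alpha p$ for every polynomial $p$, so it is dense. Finally, if $f\in U(\D)$, the polynomials $S_nT_\gamma f=\widetilde TS_nf$ are dense in $A(K_0)$.
\end{proof}

For multipliers of polynomial growth only the obvious examples survive.

\begin{corollary}\label{c-temp}
Suppose that $\gamma_k=O(k^n)$ for some $n\geq0$. Then $T_\gamma$ maps $U(\D)$ into itself if and only if $|\gamma_k-b\omega^k|^{1/k}\to0$ for some $b\neq0$ and $\omega\in\T$. In particular, the multiplier $\gamma_k=(k+1)^\alpha$, $\alpha\in\C$, does so only for $\alpha=0$.
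\end{corollary}

\begin{proof}
For sufficiency take $H(u)=b/(u-\omega)$. Conversely, conditions (i) and (ii) give $H(u)=O(||u|-1|^{-n-1})$ near $\omega$. Applying the mean value inequality to the subharmonic function $|H|^{1/(2n+2)}$ on the disc of centre $u$ and radius $|u-\omega|/2$, we get $H(u)=O(|u-\omega|^{-n-1})$. So $\omega$ is a pole. It is simple, because $H(u)=O((1-|u|)^{-1})$ in $\D$ by (ii).
\end{proof}

\section{Examples}\label{s-ex}

In view of Theorem \ref{t-diff} and Corollary \ref{c-temp} one might expect every multiplier that preserves $U(\D)$ to be essentially a rotation. This is not so.

\begin{example}
The function $H(u)=e^{1/(u-1)}-1$ is bounded in $\D$, hence it is the Cauchy integral of its boundary values there. By Theorem \ref{t-mult}, the multiplier
\[
\gamma_k=\sum_{i=0}^k\binom ki\frac1{(i+1)!},\qquad\text{that is,}\qquad T_\gamma=\sum_{i=0}^\infty\frac{z^iD^i}{i!\,(i+1)!},
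\]
maps $U(\D)$ into itself. Thus a differential operator of infinite order may preserve universality, although none of its truncations of positive order does.
\end{example}

The series in Corollary \ref{c-der} was obtained by constraining only a lacunary sequence of partial sums of $f'$. For the operators $D^m$ and $V^m$ we can control all partial sums, simultaneously for all $m$. The price is that category gives way to a random construction. The way in which small random perturbations push a whole sequence to infinity is in the spirit of the plank arguments of M\"uller and Vr\v{s}ovsk\'y \cite{MuVr09}. We write $f^{(-m)}=V^mf$ for $m\geq1$.

\begin{theorem}\label{t-random}
Let $\sigma$ be a finite Borel measure carried by $\C\setminus\Omega$. Then there is some $f\in U(\Omega)$ such that, for $\sigma$-almost every $w$,
\[
|S_n(f^{(m)})(w)|\to\infty\quad\text{as }n\to\infty
\]
for all $m\leq-1$ and, if $|w|=1$, also for all $m\geq1$.
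\end{theorem}

\begin{proof}
By Lemma \ref{l-sets} there are sets $K_s\in\cK$ and polynomials $h_s$, $s\geq1$, with two properties. First, $\sigma(\C\setminus K_s)\leq2^{-s}$. Secondly, for every $K\in\cK$ and every polynomial $h$ with coefficients in $\mathbb{Q}+i\mathbb{Q}$ there are infinitely many $s$ with $K\subset K_s$ and $h_s=h$. Let $(L_s)$ be an increasing sequence in $\cL$ whose interiors cover $\Omega$, and let $\chi_{s,v}$ be the polynomials that Lemma \ref{l-chi} associates with $K_s$ and $L_s$.

For $0<|m|\leq s\leq v$ we define the polynomials
\[
Q_{s,v,m}=\begin{cases}2z^{-v}\chi_{s,2v},&m>0,\\ 2v\,D^{|m|}\chi_{s,2v},&m<0.\end{cases}
\]
There is an integer $C_s\geq10$ such that, for all large $v$, the following hold:
\begin{itemize}
\item[(1)] the $Q_{s,v,m}$, and the products $\chi_{s,v}p$ with $\deg p\leq v$, have their exponents in $[v,C_sv)$;
\item[(2)] $\|Q_{s,v,m}\|_{K_s\cup L_s}\leq3$;
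\item[(3)] $|Q_{s,v,m}^{(m)}(w)|\geq v$ for $w\in K_s$, provided that $m<0$ or $|w|=1$.
\end{itemize}
Indeed, (1) is clear. For $m<0$, (2) follows from Cauchy's estimates, and (3) from the identity $Q_{s,v,m}^{(m)}=2v\chi_{s,2v}$. For $m>0$ we have $|Q_{s,v,m}-2z^{-v}|\leq2^{1-v}$ on a fixed neighbourhood of $K_s$. We also have $|Q_{s,v,m}|\leq2^{1-v}$ on $L_s\setminus\frac12\D$, hence on $L_s$ by the maximum principle. This gives (2), and (3) follows from Cauchy's estimates.

Choose $\tau_s\geq\max(C_s,C_{s+1})^{16}$ such that (1)--(3) hold for $v\geq\tau_s$ and such that $30s\,\tau_s^{-1/10}\leq2^{-s}$.

We construct consecutive windows $[v_j,v_{j+1})$ of exponents, starting with an integer $v_0\geq\tau_1$, and group them into stages $s=1,2,\ldots$. Each stage consists of finitely many windows, and of at least two. If window $j$ belongs to stage $s$, we shall have $v_j\geq\tau_s$, and we put $v_{j+1}=C_sv_j$. It follows that $v_{j+2}\leq v_j^{9/8}$. To this window we attach the polynomial
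\[
B_j=v_j^{-1/10}\sum_{0<|m|\leq s}t_{j,m}Q_{s,v_j,m},
\]
where the $t_{j,m}$ are independent random variables, uniformly distributed in $\D$. By (2),
\[
\sum_{j\text{ in stage }s}\|B_j\|_{K_s\cup L_s}\leq6s\,\tau_s^{-1/10}\sum_{i\geq0}10^{-i/10}\leq2^{-s}.
\]

Let $F_1=0$, and suppose that the polynomial $F_s$ has been defined from the stages before $s$. As the $t_{j,m}$ vary, $h_s-F_s$ stays in a bounded set of polynomials of bounded degree. We can therefore continue stage $s$, for a non-random number of windows, until the left endpoint $v$ of its last window satisfies $v\geq\tau_{s+1}$, $v\geq\deg(h_s-F_s)$ and
\[
\|\chi_{s,v}(h_s-F_s)\|_{L_s}\leq2^{-s},\qquad\|(1-\chi_{s,v})(h_s-F_s)\|_{K_s}\leq2^{-s}.
\]
We then set
\[
F_{s+1}=F_s+\sum_{j\text{ in stage }s}B_j+\chi_{s,v}(h_s-F_s).
\]
Thus $\|F_{s+1}-F_s\|_{L_s}\leq2^{1-s}$ and $\|F_{s+1}-h_s\|_{K_s}\leq2^{1-s}$. So $(F_s)$ converges to some $f\in H(\Omega)$, and by (1) the $F_s$, $s\geq 2$, are partial sums of $f$. Hence $f\in U(\Omega)$ for every value of the $t_{j,m}$.

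By the Borel--Cantelli lemma, $\sigma$-almost every $w$ belongs to $K_s$ for all large $s$. Fix such a point $w$ and an integer $m\neq0$, where $m<0$ or $|w|=1$. Let $n$ be large, say $v_{j+1}\leq n<v_{j+2}$ with $j$ in stage $s$. The variable $t_{j,m}$ enters $f$ only through $B_j$ and through the terms $\chi_{s',v}(h_{s'}-F_{s'})$ with $s'>s$. As each stage has at least two windows, the latter contain no exponent below $v_{j+2}$. Therefore
\[
(S_nf)^{(m)}(w)=\xi\,t_{j,m}+Y,
\]
where $Y$ is independent of $t_{j,m}$ and, by (3), the constant $\xi$ satisfies $|\xi|\geq v_j^{9/10}\geq n^{4/5}$. It follows that
\[
\mathbb{P}\big(|(S_nf)^{(m)}(w)|\leq n^{1/4}\big)\leq\frac{n^{1/2}}{|\xi|^2}\leq n^{-11/10}.
\]
Hence, almost surely, $|(S_nf)^{(m)}(w)|>n^{1/4}$ for all large $n$. Since $S_n(f^{(m)})=(S_{n+m}f)^{(m)}$ for $n\geq|m|$, an application of Fubini's theorem completes the proof.
\end{proof}

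Taking for $\sigma$ the Dirac measure at a point of $\T\cap\partial\Omega$, or arc length on $\T$, we obtain the following.

\begin{corollary}
\emph{(a)} There is some $f\in U(\Omega)$ such that $f^{(m)}\notin U(\Omega)$ for every integer $m\neq0$.

\emph{(b)} There is some $f\in U(\D)$ such that, for every integer $m\neq0$, the Taylor partial sums of $f^{(m)}$ tend to infinity almost everywhere on $\T$.
\end{corollary}

\begin{remark}
For the disc this identifies the compact sets on which universality survives differentiation. Let $K\in\cK$. If $K$ does not meet $\T$, then it has a compact neighbourhood in $\cK$, and Cauchy's estimates show that the partial sums of $f'$ are dense in $A(K)$ for all $f\in U(\D)$. If $K$ contains a point $w\in\T$, then Theorem \ref{t-random} with the Dirac measure at $w$ shows that this fails for some $f\in U(\D)$. For antiderivatives it fails on every $K\in\cK$.
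\end{remark}

Our construction leaves an exceptional null set on the circle, and we do not know whether it can be removed.

\begin{question}
Is there a function $f\in U(\D)$ such that $|S_n(f')(w)|\to\infty$ for every $w\in\T$?
\end{question}

\end{document}
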